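\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,microtype}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Comp}{\mathbb K}
\newcommand{\Mat}{\mathbb M}
\newcommand{\Hils}{\mathcal H}
\newcommand{\Toep}{\mathcal T}
\newcommand{\Roe}{\mathcal R}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Cont}{\mathrm C}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\ima}{\mathrm i}
\newcommand{\diff}{\mathrm d}
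\newcommand{\defeq}{\mathrel{\vcentcolon=}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cliff}{Cl}

\begin{document}
\title{Strong topological phases and the top cell of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Ewert and Meyer that the map
  from the real or complex K-theory of the group \(\Cst\)-algebra
  of~\(\Z^d\) to that of the Roe \(\Cst\)-algebra is split surjective,
  with the weak topological phases as its kernel.  One morphism of
  extensions shows that the functions on the top cell of the torus
  already have the K-theory of the Roe \(\Cst\)-algebra.  We also
  deduce the description of the map through the fundamental class of
  the torus.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The topological phase of an insulator is a class in the K-theory of a
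\(\Cst\)-algebra of observables.  For a crystal in \(d\)~dimensions,
this algebra is the group \(\Cst\)-algebra \(\Cst(\Z^d)\), taken over
\(\F=\R\) or \(\F=\C\) according to the symmetries.  Some of its
K-theory classes come from a subgroup~\(\Z^{d-1}\).  They describe
stacks of lower-dimensional insulators and are called \emph{weak},
following Fu--Kane--Mele~\cite{FKM}.

Ewert and Meyer~\cite{EM} allow for disorder by passing to the much
larger Roe \(\Cst\)-algebra \(\Roe_d\defeq\Cst_{\mathrm{Roe}}(\Z^d)\).
Their main theorem says that this forgets the weak phases and nothing
else.  That is, the comparison map
\begin{equation}
  \label{eq:comparison}
  \kappa_*\colon \K_*(\Cst(\Z^d))\to\K_*(\Roe_d)
\end{equation}
is split surjective, and its kernel is generated by the images of
\(\K_*(\Cst(\Z^{d-1}))\) under the \(d\)~coordinate embeddings.
Moreover, the fundamental class of the torus~\(\T^d\) extends
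to~\(\Roe_d\) and induces an isomorphism
\(\K_*(\Roe_d)\cong\K_{*-d}(\F)\).

Their proof first computes both sides of~\eqref{eq:comparison} as
modules over \(\K_*(\F)\), using Kasparov theory on the left and the
coarse Mayer--Vietoris sequence on the right.  It remains to see
that~\(\kappa_*\) hits a generator.  For this, they extend the
fundamental class and compare it with a generator of Bott periodicity
by means of pseudodifferential operators.

We are going to study the map without computing either side.  Let
\(S_d\subseteq\Cst(\Z^d)\) be the ideal of functions on the open top
cell \((\T\setminus\{1\})^d\).  We show that \(S_d\to\Roe_d\) is an
isomorphism on K-theory.  The algebra~\(S_d\) is the quotient of a
Toeplitz algebra by a stabilisation of~\(S_{d-1}\).  Up to an ideal
with zero K-theory, \(\Roe_d\) is the quotient of a half-space algebra
by a stabilisation of~\(\Roe_{d-1}\).  The first extension maps to the
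second, and both middle terms have zero K-theory.  So the claim passes
from \(d-1\) to~\(d\).  The other cells of the torus give weak phases,
and these die because a stack falls apart into two half-spaces.

This determines the kernel of~\eqref{eq:comparison} and a section.  It
needs no Kasparov theory, Clifford algebras, Dirac operators or module
structures, and no general theory of Roe \(\Cst\)-algebras.  The real
and complex cases are treated in the same words, and the computation
of \(\K_*(\Roe_d)\) is a by-product.

The ingredients are known.  The half-space ideals and their Eilenberg
swindle go back to Higson--Roe--Yu~\cite{HRY}, and we use Bott
periodicity in the form due to Cuntz~\cite{Cuntz}.  The closest
earlier work is that of Kubota~\cite{Kubota}, who matches the Toeplitz
and coarse Mayer--Vietoris boundary maps in his study of the
bulk--edge correspondence; see also~\cite{LT,BL}.  Our
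diagram~\eqref{eq:diagram} is a variant of this comparison.  What we
add is its restriction to the top cell, where it becomes an induction
step for the map~\eqref{eq:comparison} itself.  Half-spaces are used
to kill stacked phases in~\cite{EM} and, for aperiodic lattices, by
Li~\cite{Li}.  Li and Thiang~\cite{LiThiang} revisit the comparison
map through symmetry breaking to subgroups of finite index.
Pedersen's description of negative K-groups by bounded
maps~\cite{Pedersen} is an algebraic analogue of our result on the top
cell.

Section~\ref{sec:Roe} contains two lemmas on half-spaces.  In
Section~\ref{sec:comparison}, we prove the theorem
about~\eqref{eq:comparison}.  Section~\ref{sec:fundamental} adds the
statements about the fundamental class; there a \(2\times2\)-matrix
argument replaces the pseudodifferential calculus.  No result
of~\cite{EM} is used.

\section{Roe \texorpdfstring{\(\Cst\)}{C*}-algebras and half-spaces}
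\label{sec:Roe}

This section fixes the notation and studies operators that live in a
half-space.  They form an ideal with zero K-theory, and two opposite
such ideals overlap in a stabilised Roe \(\Cst\)-algebra of one
dimension less.

All Hilbert spaces, \(\Cst\)-algebras and tensor products are
over~\(\F\), and tensor products are spatial.  We call a
\(^*\)-homomorphism a \emph{\(\K\)-equivalence} if it is invertible on
K-theory in all degrees.  We use that K-theory is homotopy invariant
and has natural long exact sequences, and the following standard facts
(see \cite{HR,CMR,Schroeder}):
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item\label{K:stable} if \(p\in\Comp\) is a rank-one projection, then
  \(A\to A\otimes\Comp\), \(a\mapsto a\otimes p\), is a
  \(\K\)-equivalence;
\item\label{K:additive} if \(\varphi,\psi\colon A\to B\) have
  orthogonal images, then \((\varphi+\psi)_*=\varphi_*+\psi_*\);
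\item\label{K:inner} if \(V\) is an isometry in the multiplier algebra
  of~\(A\), then \(\Ad V\colon a\mapsto VaV^*\) induces the identity
  on \(\K_*(A)\).
\end{enumerate}

Let \(\Hils\defeq\ell^2(\N)\).  A bounded operator~\(T\) on
\(\ell^2(\Z^d,\Hils)\) has matrix coefficients~\(T_{x,y}\), which are
operators on~\(\Hils\).  It is \emph{controlled} if \(T_{x,y}=0\)
whenever \(\norm{x-y}\) exceeds some constant.  A controlled operator
is \emph{locally compact} if all its coefficients are compact.  The
norm closure of the controlled, locally compact operators is the Roe
\(\Cst\)-algebra~\(\Roe_d\).  In particular, \(\Roe_0=\Comp(\Hils)\).
Every controlled operator is a multiplier of~\(\Roe_d\), and hence of
each closed ideal in~\(\Roe_d\).

The translations~\(u^g\) for \(g\in\Z^d\) generate \(\Cst(\Z^d)\) on
\(\ell^2(\Z^d)\).  We fix a rank-one projection~\(p\) on~\(\Hils\).
The map~\eqref{eq:comparison} is induced by
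\[
  \kappa=\kappa_d\colon\Cst(\Z^d)\to\Roe_d,\qquad a\mapsto a\otimes p.
\]
By~\ref{K:stable}, we could equally well use the inclusion of
\(\Cst(\Z^d)\otimes\Comp(\Hils)\).

Let \(\lambda\colon\Z^d\to\Z\) be a non-zero homomorphism and
let~\(P_n\) be the projection onto the functions supported in
\(\{x:\lambda(x)\ge n\}\).  Define
\[
  I_\lambda\defeq\overline{\bigcup_{n\in\Z}P_n\Roe_dP_n},
  \qquad\text{so that}\qquad
  I_{-\lambda}=\overline{\bigcup_{n\in\Z}(1-P_n)\Roe_d(1-P_n)}.
\]
If \(T\) is controlled, then there is \(m\ge0\) with
\(TP_n=P_{n-m}TP_n\) for all~\(n\).  Hence \(I_\lambda\) is a closed
two-sided ideal in~\(\Roe_d\) that contains \(\Roe_dP_n\).  Likewise,
the ideal~\(I_{-\lambda}\) contains \(\Roe_d(1-P_n)\).

\begin{lemma}
  \label{lem:swindle}
  The K-theory of~\(I_\lambda\) vanishes.
\end{lemma}

\begin{proof}
  This is the swindle of~\cite{HRY}.  Choose \(g\in\Z^d\) with
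  \(\lambda(g)>0\) and isometries \(s_0,s_1\) on~\(\Hils\) with
  orthogonal ranges.  Let \(V\defeq1\otimes s_0\) and
  \(W\defeq u^g\otimes s_1\).  The isometries \(W^nV\) for \(n\ge0\)
  have orthogonal ranges.  So the strongly convergent sum
  \(\Phi(T)\defeq\sum_{n\ge0}W^nVT(W^nV)^*\) defines a
  \(^*\)-homomorphism on the bounded operators, with
  \[
    \Phi(T)_{x,y}=\sum_{n\ge0}s_1^ns_0\,T_{x-ng,y-ng}\,(s_1^ns_0)^*.
  \]
  Let \(T=P_mTP_m\) be controlled and locally compact.  Then this sum
  is finite because \(\lambda(x-ng)<m\) for large~\(n\).  So
  \(\Phi(T)_{x,y}\) is compact.  The formula also shows that
  \(\Phi(T)\) is controlled and equal to \(P_m\Phi(T)P_m\).  Such~\(T\)
  are dense in~\(I_\lambda\), so~\(\Phi\) restricts to an endomorphism
  of~\(I_\lambda\).  It is the orthogonal sum of \(\Ad V\) and
  \(\Ad W\circ\Phi\).  Now \ref{K:additive} and~\ref{K:inner} give
  \(\Phi_*=\Id+\Phi_*\).  Thus \(\Id=0\) on \(\K_*(I_\lambda)\).
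\end{proof}

For \(\lambda(x)=x_d\), we abbreviate \(I_\pm\defeq I_{\pm\lambda}\)
and identify
\(\ell^2(\Z^d,\Hils)=\ell^2(\Z^{d-1},\Hils)\otimes\ell^2(\Z)\).

\begin{lemma}
  \label{lem:overlap}
  We have \(I_++I_-=\Roe_d\) and
  \(I_+\cap I_-=\Roe_{d-1}\otimes\Comp(\ell^2\Z)\).
\end{lemma}

\begin{proof}
  The first claim follows from \(T=TP_0+T(1-P_0)\).  Let
  \(Q_n\defeq P_{-n}(1-P_n)\) be the projection onto the slab
  \(-n\le x_d<n\).  An operator on this slab is controlled and locally
  compact if and only if its finitely many blocks on
  \(\ell^2(\Z^{d-1},\Hils)\) are.  So
  \(Q_n\Roe_dQ_n=\Mat_{2n}(\Roe_{d-1})\).  These algebras lie in
  \(I_+\cap I_-\), and their union is dense in
  \(\Roe_{d-1}\otimes\Comp(\ell^2\Z)\).  Conversely, if
  \(T\in I_+\cap I_-\), then both \(P_{-n}TP_{-n}\) and
  \((1-P_n)T(1-P_n)\) converge to~\(T\) in norm for \(n\to\infty\).
  Hence so does \(Q_nTQ_n\).
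\end{proof}

\section{Comparison with the periodic case}
\label{sec:comparison}

We first show that the top cell of the torus accounts for all of
\(\K_*(\Roe_d)\), and then that stacked phases are mapped to zero.
Together, these two facts give the theorem of Ewert and Meyer.

Let \(u\) be the bilateral shift on \(\ell^2(\Z)\), let~\(P\) be the
projection onto \(\ell^2(\N)\), and let \(v\defeq PuP\).  The Toeplitz
algebra \(\Toep\defeq\Cst(v)\) is an extension
\[
  \Comp(\ell^2\N)\rightarrowtail\Toep
  \overset{\sigma}{\twoheadrightarrow}\Cst(\Z),
  \qquad \sigma(v)=u,
\]
with the completely positive section \(b\mapsto PbP\).  Let
\(S\subseteq\Cst(\Z)\) be the kernel of the character \(u\mapsto1\).
Put
\[
  \Toep_0\defeq\sigma^{-1}(S),\qquad
  S_d\defeq S^{\otimes d}\subseteq\Cst(\Z)^{\otimes d}=\Cst(\Z^d),
  \qquad S_0\defeq\F.
\]

\begin{theorem}[Bott periodicity, see \cite{Cuntz,Schroeder}]
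  \label{the:Bott}
  For any real or complex \(\Cst\)-algebra~\(B\), we have
  \(\K_*(B\otimes\Toep_0)=0\).
\end{theorem}

This classical result is usually presented over~\(\C\).  For the
reader's convenience, Section~\ref{sec:Bott} records Cuntz's argument
with a homotopy that is also defined over~\(\R\).

\begin{theorem}
  \label{the:top_cell}
  The restriction \(\kappa_d\colon S_d\to\Roe_d\) is a
  \(\K\)-equivalence for all \(d\ge0\).
\end{theorem}

\begin{proof}
  For \(d=0\), this is~\ref{K:stable}.  Let \(d\ge1\) and let
  \(q\colon\Roe_d\to\Roe_d/I_-\) be the quotient map.  We claim that
  there is a morphism of extensions
  \begin{equation}
    \label{eq:diagram}
    \begin{tikzcd}
      S_{d-1}\otimes\Comp(\ell^2\N) \arrow[r, tail] \arrow[d] &
      S_{d-1}\otimes\Toep_0 \arrow[r, two heads, "\Id\otimes\sigma"]
      \arrow[d] &
      S_d \arrow[d, "q\circ\kappa_d"] \\
      \Roe_{d-1}\otimes\Comp(\ell^2\Z) \arrow[r, tail] &
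      I_+ \arrow[r, two heads, "q"] &
      \Roe_d/I_-
    \end{tikzcd}
  \end{equation}
  whose two unlabelled vertical maps are
  \(a\otimes t\mapsto\kappa_{d-1}(a)\otimes t\).  The top row is exact
  because the Toeplitz extension has a completely positive section,
  and the bottom row is exact by Lemma~\ref{lem:overlap}.  Write
  \(t\in\Toep_0\) as \(P\sigma(t)P+k\) with compact~\(k\).  Then
  \[
    \kappa_{d-1}(a)\otimes t
    =P_0\,\kappa_d\bigl(a\otimes\sigma(t)\bigr)\,P_0
    +\kappa_{d-1}(a)\otimes k.
  \]
  This lies in~\(I_+\) and is congruent to
  \(\kappa_d(a\otimes\sigma(t))\) modulo~\(I_-\), which proves the
  claim.

  The left vertical map is a \(\K\)-equivalence by induction
  and~\ref{K:stable}.  Both middle terms have zero K-theory, by
  Theorem~\ref{the:Bott} and Lemma~\ref{lem:swindle}.  So
  \(q\circ\kappa_d\) is a \(\K\)-equivalence by the Five Lemma.
  And~\(q\) is a \(\K\)-equivalence because \(\K_*(I_-)=0\).
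\end{proof}

The boundary map of the top row in~\eqref{eq:diagram} is an
isomorphism \(\K_*(S_d)\cong\K_{*-1}(S_{d-1})\).  So we also get
\(\K_*(\Roe_d)\cong\K_*(S_d)\cong\K_{*-d}(\F)\).

\begin{proposition}
  \label{pro:weak}
  Let \(\varphi\colon\Cst(\Z^{d-1})\to\Cst(\Z^d)\) be induced by any
  group homomorphism \(\Z^{d-1}\to\Z^d\).  Then
  \(\kappa_*\circ\varphi_*=0\).
\end{proposition}

\begin{proof}
  Choose \(\lambda\ne0\) that vanishes on the image of~\(\Z^{d-1}\).
  Translations in \(\ker\lambda\) commute with the projection~\(P_0\)
  for this~\(\lambda\).  So \(\kappa\circ\varphi\) is the orthogonal
  sum of the \(^*\)-homomorphisms
  \(a\mapsto\kappa(\varphi(a))P_0\) and
  \(a\mapsto\kappa(\varphi(a))(1-P_0)\).  They factor through
  \(I_\lambda\) and~\(I_{-\lambda}\), respectively.  Now apply
  \ref{K:additive} and Lemma~\ref{lem:swindle}.
\end{proof}

Let \(\iota_k\colon\Cst(\Z^{d-1})\to\Cst(\Z^d)\) for \(k=1,\dotsc,d\)
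be the coordinate embedding that inserts~\(1\) as the \(k\)th tensor
factor.  Let \(\eta\colon S_d\to\Cst(\Z^d)\) be the inclusion.

\begin{theorem}[Ewert--Meyer]
  \label{the:main}
  Let \(d\ge1\) and \(\F\in\{\R,\C\}\).  The map
  \(\kappa_*\colon\K_*(\Cst(\Z^d))\to\K_*(\Roe_d)\) is split
  surjective, with the section
  \(\eta_*\circ(\kappa\circ\eta)_*^{-1}\).  Its kernel is the
  sum~\(\mathcal W\) of the images of
  \((\iota_1)_*,\dotsc,(\iota_d)_*\).
\end{theorem}

\begin{proof}
  The section exists by Theorem~\ref{the:top_cell}, and
  \(\mathcal W\subseteq\ker\kappa_*\) by Proposition~\ref{pro:weak}.
  For any~\(B\), split exactness gives
  \[
    \K_*(B\otimes\Cst(\Z))=\K_*(B\otimes S)\oplus\K_*(B\otimes\F1).
  \]
  Apply this to each tensor factor of \(\Cst(\Z^d)\).  It follows that
  \(\K_*(\Cst(\Z^d))\) is the sum of the K-groups of the subalgebras
  \(A_1\otimes\dotsb\otimes A_d\) with \(A_k\in\{S,\F1\}\).  Each of
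  these, except~\(S_d\), lies in the image of some~\(\iota_k\).  So
  every class has the form \(\eta_*(\xi)+w\) with \(w\in\mathcal W\).
  Its image under~\(\kappa_*\) is \((\kappa\circ\eta)_*(\xi)\), which
  vanishes only for \(\xi=0\).
\end{proof}

\subsection{Bott periodicity over both fields}
\label{sec:Bott}

We recall the proof of Theorem~\ref{the:Bott} from~\cite{Cuntz}.  We
omit~\(B\), with which every algebra and homomorphism below may be
tensored.  Let \(e\defeq1-vv^*\) and
\[
  E\defeq\{(y,t)\in(\Toep\otimes\Toep)\oplus\Toep:
  y-t\otimes1\in\Comp(\ell^2\N)\otimes\Toep\}.
\]
This is a split extension of~\(\Toep\) by
\(\Comp(\ell^2\N)\otimes\Toep\).  So \(\omega\colon\Toep\to E\),
\(t\mapsto(e\otimes t,0)\), is injective on K-theory.  For
\(a\in\{v,1\}\) and \(0\le r\le\pi/2\), the operators
\[
  w_{a,r}\defeq v^2v^*\otimes1+\cos(r)\,e\otimes a+\sin(r)\,ve\otimes1
\]
are isometries with \((w_{a,r},v)\in E\) and
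\(w_{a,\pi/2}=v\otimes1\).  Since~\(\Toep\) is the universal
\(\Cst\)-algebra of an isometry, we get two homotopic
\(^*\)-homomorphisms \(v\mapsto(w_{a,0},v)\).  They are the orthogonal
sums \(\rho+\omega\) and \(\rho+\omega\circ\chi\), where
\(\rho(t)\defeq(vtv^*\otimes1,t)\) and \(\chi\colon\Toep\to\Toep\)
maps \(v\mapsto1\).  Hence \(\omega_*=\omega_*\chi_*\), and so
\(\chi_*=\Id\).  But~\(\chi\) vanishes on~\(\Toep_0\), and
\(\K_*(\Toep_0)\) embeds into \(\K_*(\Toep)\) by split exactness.  Thus
\(\K_*(\Toep_0)=0\).

\section{The fundamental class}
\label{sec:fundamental}

We now identify~\(\kappa_*\) with an index pairing.  Only here do we
need Kasparov theory, and only to describe an isomorphism that we have
essentially found already.

Let~\(M\) be \(\R^d\) or \(\T^d=(\R/2\pi\Z)^d\), with the flat metric
and the involution \(\theta\mapsto-\theta\).  As usual, \(\R^d\) with
this involution is denoted by~\(\R^{0,d}\).  If \(\F=\R\), then all
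function spaces on~\(M\) consist of the complex-valued functions with
\(f(-\theta)=\overline{f(\theta)}\).

Let \(\Lambda\) be the exterior algebra of~\(\F^d\), graded by parity,
and let~\(\varepsilon_j\) be exterior multiplication by the \(j\)th
basis vector.  The odd operators
\(b_j\defeq\varepsilon_j+\varepsilon_j^*\) and
\(c_j\defeq\varepsilon_j-\varepsilon_j^*\) anticommute pairwise, with
\(b_j^2=1\) and \(c_j^2=-1\).  The~\(c_j\) generate the Clifford
algebra~\(\Cliff_{0,d}\).  In the frame \(\ima\,\diff\theta_j\),
Clifford multiplication on differential forms is given by the~\(c_j\),
and the de Rham operator \(\diff+\diff^*\) becomes
\[
  D_M=\sum_{j=1}^d-\ima\partial_j\otimes b_j
  \qquad\text{on }L^2(M)\otimes\Lambda.
\]

We use the following criterion of Baaj and Julg~\cite{BJ}.  Let a
graded \(\Cst\)-algebra~\(A\) act on a graded Hilbert space, and
let~\(D\) be odd and self-adjoint.  Assume that all~\(a\) in a dense
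graded \(^*\)-subalgebra preserve the domain of~\(D\), have a bounded
graded commutator with~\(D\), and make \(a(1+D^2)^{-1}\) compact.
Then \(F\defeq D(1+D^2)^{-1/2}\) is a Kasparov cycle, that is,
\([F,a]\) and \((1-F^2)a\) are compact for all \(a\in A\).  Our
operators anticommute with the~\(c_j\), so the Clifford factor may be
ignored when checking these assumptions.

The class of~\(D_M\) is Kasparov's \emph{fundamental class}
\(\alpha_M\in\KK(\Cont_0(M)\otimes\Cliff_{0,d},\F)\),
see~\cite{Kasparov88}.  His Bott periodicity theorem
\cite[\S5, Theorem~7]{Kasparov80} says that \(\alpha_{\R^{0,d}}\) is
invertible.  A cycle for \(\KK(A\otimes\Cliff_{0,d},\F)\) induces a map
\(\K_{*+d}(A)\to\K_*(\F)\), naturally in~\(A\).  If~\(A\) is not
separable, this map is defined by restricting to separable
subalgebras.

The Fourier transform \(\delta_k\mapsto z^k\) with
\(z_j\defeq-\exp(\ima\theta_j)\) identifies \(\Cst(\Z^d)\) with
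\(\Cont(\T^d)\) and the position operators~\(X_j\) with
\(-\ima\partial_j\).  It maps~\(S_d\) onto \(\Cont_0(U)\) for the cube
\(U\defeq(-\pi,\pi)^d\).  Stereographic projection in each variable is
the diffeomorphism \(\psi\colon\R^{0,d}\to U\),
\(\psi(x)_j\defeq2\arctan x_j\).  It gives an isomorphism
\(\psi_!\colon\Cont_0(\R^{0,d})\to S_d\), \(f\mapsto f\circ\psi^{-1}\).

\begin{theorem}[Ewert--Meyer]
  \label{the:fundamental}
  The operator \(D\defeq\sum_jX_j\otimes b_j\) on
  \(\ell^2(\Z^d,\Hils)\otimes\Lambda\) defines a class
  \(\alpha'\in\KK(\Roe_d\otimes\Cliff_{0,d},\F)\), and the following
  diagram commutes in Kasparov theory:
  \[
    \begin{tikzcd}
      \Cont_0(\R^{0,d})\otimes\Cliff_{0,d}
      \arrow[r, "\eta\circ\psi_!"] \arrow[dr, "\alpha_{\R^{0,d}}"'] &
      \Cst(\Z^d)\otimes\Cliff_{0,d}
      \arrow[r, "\kappa"] \arrow[d, "\alpha_{\T^d}"] &
      \Roe_d\otimes\Cliff_{0,d} \arrow[dl, "\alpha'"] \\
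      & \F
    \end{tikzcd}
  \]
\end{theorem}

\begin{corollary}
  \label{cor:pairing}
  The pairing \(\alpha'_*\colon\K_{*+d}(\Roe_d)\to\K_*(\F)\) is an
  isomorphism.  Its composite with~\(\kappa_*\) is the pairing with
  the fundamental class of~\(\T^d\).
\end{corollary}

\begin{proof}[Proof of the corollary]
  The top row is invertible on K-theory by
  Theorem~\ref{the:top_cell}, and \(\alpha_{\R^{0,d}}\) is invertible.
  So~\(\alpha'_*\) is invertible.  The second claim is the right
  triangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:fundamental}]
  The cycle~\(\alpha'\) is the one in~\cite{EM}.  A controlled, locally
  compact operator is a finite sum of terms~\(fu^g\) with
  \(f\in\ell^\infty(\Z^d,\Comp(\Hils))\).  Such a term preserves the
  domain of~\(D\) and satisfies \([X_j,fu^g]=g_jfu^g\).  Since
  \(D^2=\sum_jX_j^2\), the operator \(fu^g(1+D^2)^{-1}\) is a weighted
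  shift whose weights are compact and tend to~\(0\) in norm.  So it is
  compact, and the Baaj--Julg criterion gives~\(\alpha'\).

  Pull this cycle back along~\(\kappa\) and split
  \(\Hils=p\Hils\oplus(1-p)\Hils\).  The first summand is the Fourier
  transform of the cycle~\(\alpha_{\T^d}\).  On the second, the algebra
  acts by zero, so it is degenerate.  Thus the right triangle commutes.

  The left triangle is an instance of the well-known locality of Dirac
  classes (compare \cite[Chapter~10]{HR}).  We prove it with a
  \(2\times2\)-matrix trick in the style of Connes.  The cube~\(U\) is
  open in both \(\T^d\) and~\(\R^{0,d}\).  Let
  \(\eta'\colon\Cont_0(U)\to\Cont_0(\R^{0,d})\) be extension by zero.
  Let \(\Mat_2(\Cont_0(U))\) act by matrix multiplication on
  \[
    L^2(U)\oplus L^2(U)\subseteq L^2(\T^d)\oplus L^2(\R^{0,d})
  \]
  and by zero on the orthogonal complement.  Put
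  \(\tilde D\defeq D_{\T^d}\oplus D_{\R^{0,d}}\).  Its two summands
  are the same differential operator on~\(U\).  Hence a matrix~\(f\)
  with entries in \(\Cont^\infty_{\mathrm c}(U)\) preserves the domain
  of~\(\tilde D\), which is a first Sobolev space, and
  \([\tilde D,f]=\sum_j-\ima(\partial_jf)\otimes b_j\) is bounded.  The
  operator \(f(1+\tilde D^2)^{-1}\) is compact by the Rellich Lemma.
  So~\(\tilde D\) defines a class in
  \(\KK(\Mat_2(\Cont_0(U))\otimes\Cliff_{0,d},\F)\).  Up to degenerate
  cycles, its restrictions to the two diagonal corners are
  \(\eta^*\alpha_{\T^d}\) and \((\eta')^*\alpha_{\R^{0,d}}\).  The two
  corner embeddings are homotopic by a rotation.  Therefore,
  \[
    (\eta\circ\psi_!)^*\alpha_{\T^d}
    =(\eta'\circ\psi_!)^*\alpha_{\R^{0,d}}.
  \]
  Finally, the maps \((1-r)\,\Id+r\psi\) for \(0\le r\le1\) form an
  isotopy of open embeddings of~\(\R^{0,d}\) into itself, and they
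  commute with the involution.  Pushing functions forward along them
  and extending by zero is a homotopy from the identity to
  \(\eta'\circ\psi_!\).  So the right-hand side is
  \(\alpha_{\R^{0,d}}\).
\end{proof}

\end{document}
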